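# Stability thresholds for exact periodic and solitary matter waves in nonlinear lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the stability of the elliptic-function solutions and solitons of the Gross–Pitaevskii equation with a nonlinear lattice that were found by Tsang, Malomed and Chow. Without a linear potential, both soliton families are classified. Bright solitons are orbitally stable exactly between a unique threshold and the integrable limit, up to the threshold itself. Every non-integrable dark soliton is unstable. Waves of all three types, cn, dn and sn, can be stable in a purely nonlinear sign-changing lattice, contrary to the conclusion drawn earlier from simulations. With a linear potential, we obtain sharp criteria for dn waves, long cn waves and bright solitons, and prove that almost every dark soliton is unstable.

## 1. Introduction

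A Bose–Einstein condensate with a spatially modulated scattering length is described by the Gross–Pitaevskii equation (GPE)
$$i\Psi_t+\tfrac12\Psi_{xx}+g(x)|\Psi|^2\Psi-V(x)\Psi=0. \tag{1}$$
A periodic $g(x)$ is called a nonlinear lattice (NL). Tsang, Malomed and Chow [1] found exact solutions $\Psi=e^{-i\mu t}\psi(x)$ with
$$\psi=\frac{A_0f}{\sqrt{1+bf^2}},\qquad g=\frac{g_0+g_1f^2}{1+bf^2},\qquad b>-1, \tag{2}$$
where $f$ is cn, dn or sn with modulus $k$. Bright and dark solitons arise at $k=1$. Stability was tested by simulations. A rigorous treatment, and the stability of the dark solitons, were left open.

A related family was later studied numerically by Ding et al. [2]. For constant $g$, stability criteria for elliptic waves are due to Bronski et al. [3]. Bengel and de Rijk [4] proved the co-periodic stability of widely spaced pulse trains in a linear lattice. Dark solitons were shown to be unstable in weak potentials by Pelinovsky and Kevrekidis [5], and a formal analogue for modulated nonlinearities appears in [6]. The non-perturbative criterion of [7] detects only real eigenvalues, so it cannot settle the oscillatory instability met below.

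Our results need no smallness of the modulation. For $V=0$ they compare with [1] as follows.

| Solution | Reported in [1] | Proved here |
|---|---|---|
| Bright soliton | stable for $-1<b<-1/2$ only | orbitally stable for $b_*<b\le0$, unstable for $b<b_*$ and $b>0$, where $-1<b_*<-0.98$ |
| Dark soliton | not analyzed | unstable for every $b\ne0$ |
| cn wave | stable only if $b<-1/2$ | for $k$ near 1, stable if $b_*<b<0$, unstable if $b<b_*$ or $b>0$ |
| dn wave | always unstable | orbitally stable in an explicit region |
| sn wave | stable only for very small $\lvert b\rvert$ | the same family as cn |

Section 2 puts the solutions in a common form. Sections 3–5 treat the cn, dn and sn waves, Section 6 the solitons, and Section 7 concludes.

## 2. The exact solutions and the stability problem

### 2.1 A common form

We scale the argument of $f$ to $x$ and set
$$B=1+b,\quad m=-b/B,\quad k'^2=1-k^2,\quad \phi=\frac{\sqrt B f}{\sqrt{1+bf^2}},\quad \rho=\phi^2\le1 .$$
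The differential equations of the Jacobi functions give
$$\phi'^2=(1-\rho)(1+m\rho)\,\Pi(\rho)\equiv a_0+a\rho-\tfrac c2\rho^2-\tfrac d3\rho^3. \tag{3}$$
For cn, dn and sn respectively, $\Pi$ equals
$$Bk'^2+(k^2-bk'^2)\rho,\qquad (1+bk'^2)\rho-Bk'^2,\qquad B-(b+k^2)\rho .$$
Hence $\phi''=(a-c\rho-d\rho^2)\phi$. In [1] both $g$ and $V$ are affine in $\rho$. Writing $\psi=A\phi$, the stationary equation therefore amounts to
$$2A^2g=e+d\rho,\qquad 2(V-\mu)=a+(e-c)\rho,$$
where $e=2g_0A^2$. We allow any real $e$. **The model without a linear potential is the case $e=c$.**

### 2.2 Linearization

A small perturbation $e^{-i\mu t}(p+iq)$ obeys $2p_t=L_-q$ and $2q_t=-L_+p$, where
$$L_-=-\partial_x^2+a-c\rho-d\rho^2,\qquad L_+=L_--2e\rho-2d\rho^2 .$$
We call a solution *stable* if the spectrum of $L_-L_+$ on $L^2(\mathbb R)$ lies in $[0,\infty)$, and *unstable* otherwise. For periodic waves this includes all Bloch perturbations. *Orbital stability* means nonlinear stability in $H^1$ modulo phase rotations, and modulo translations when $g$ and $V$ are constant.

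We always have $L_-\phi=0$. For $e=c$, Eq. (3) also yields
$$L_+\phi'=2d\rho^2\phi',\qquad L_+\rho=-2a_0-3a\rho-\tfrac d3\rho^3, \tag{4}$$
$$\langle L_+\rho,\rho\rangle=-\int(5\rho\phi'^2+2a\rho^2)\,dx, \tag{5}$$
with the integral taken over a period or over a bright soliton.

We use two standard facts. The first goes back to Vakhitov and Kolokolov [8].

**Lemma 1.** Let $(P,R)$ be $(L_+,L_-)$ or $(L_-,L_+)$, on the line or on a parity or Bloch sector, and let $R\ge0$. There is an instability in this space if and only if $\langle Pp,p\rangle<0$ for some $p\perp\ker R$.

Indeed, $PR$ has the same nonzero spectrum as the self-adjoint operator $R^{1/2}PR^{1/2}$, and the range of $R^{1/2}$ is dense in $(\ker R)^\perp$.

The second is the energy criterion [9]: a bright soliton, or a wave on a ring, is orbitally stable if both $L_\pm$ are coercive on $\phi^\perp$.

For the dn waves and bright solitons, define
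$$e_0=\inf_{p}\frac{\langle(L_--2d\rho^2)p,p\rangle}{2\int\rho p^2}. \tag{6}$$
Then $L_+\ge0$ exactly when $e\le e_0$. For the bright soliton, let $e_*(b)$ be the same infimum over $p\perp\phi$. Both soliton infima are attained, because $\rho$ decays. The unconstrained minimizer is positive, so $e_0(b)<e_*(b)$.

## 3. The stability of the cn-type solutions

Below, $K$ and $E$ are the complete elliptic integrals, and
$$b_c(k)=\frac{E}{k'^2K}-1\in\Big(0,\frac{k^2}{k'^2}\Big).$$

### 3.1 Unstable waves without the linear potential

**Theorem 1.** For $V=0$ and $0<k<1$, the cn wave is unstable if $0<b<b_c(k)$ or $b>k^2/k'^2$.

*Proof.* Consider functions odd about $0$ and even about $K$. The lowest eigenvalue of $L_-$ in this sector has the sign of the slope, at $x=K$, of the positive solution $\phi\int_0^x\phi^{-2}$. We have
$$B\int_0^x\phi^{-2}=Bx+\frac1{k'^2}\Big(\frac{\mathrm{sn}\,\mathrm{dn}}{\mathrm{cn}}-\int_0^x\mathrm{dn}^2\Big),$$
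so this slope is $|\phi'(K)|\,[E/(Bk'^2)-K]$. It has the sign of $b_c-b$.

The function $\phi'$ lies in the same sector and has no zero in $(0,K]$. By (4), the lowest eigenvalue of $L_+$ has the sign of $d=3m(k^2-bk'^2)$. In both stated ranges the two signs are opposite, and Lemma 1 applies. ∎

### 3.2 Long waves, with or without the linear potential

**Theorem 2.** Fix $b$ and let $e\to\bar e$ as $k\to1$. For all $k$ sufficiently close to 1, the cn wave is stable if $e_0(b)<\bar e<e_*(b)$, and unstable if $\bar e\notin[e_0(b),e_*(b)]$. In particular, for $V=0$ the long waves are stable if $b_*<b<0$, and unstable if $b<b_*$ or $b>0$.

*Proof.* Suppose $e_0<\bar e<e_*$. For the limiting soliton, $L_+$ has a negative direction and is positive on $\phi^\perp$. It is therefore invertible, has one negative eigenvalue, and satisfies $\langle L_+^{-1}\phi,\phi\rangle<0$. Consider
$$\mathcal H_\omega=\begin{pmatrix}L_+&\omega\\ \omega&L_-\end{pmatrix}.$$
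The simple zero eigenvalue of $\mathcal H_0$ moves to
$$-\omega^2\langle L_+^{-1}\phi,\phi\rangle/\|\phi\|^2+O(\omega^3).$$
Fix a small $\omega>0$. Then the second min–max value of $\mathcal H_\omega$ is positive.

As $k\to1$, the coefficients on $[-K,K]$ converge uniformly to those of the soliton, since $\rho$ converges locally and is monotone on $[0,K]$. Use a quadratic partition of unity whose transitions lie in $K/2<|x|<K$. It costs $O(K^{-2})$, and on the outer piece the potential matrix is at least $1-\omega-o(1)$. Thus the second Neumann eigenvalue of $\mathcal H_\omega$ on the cell is positive for $k$ near 1. The second Bloch eigenvalue is then positive for every Bloch phase $\theta$. A compactly supported test function also gives $L_+$ a negative eigenvalue for every $\theta$.

Let $\theta\not\equiv\pi$. Since $\phi$ is an antiperiodic zero mode, the lowest eigenvalue of $L_-$ is negative. Its second eigenvalue is positive, because that of $\mathcal H_\omega$ is. Completing the square in $\mathcal H_\omega$ gives
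$$L_+-\omega^2L_-^{-1}>0 .$$
An eigenvector $L_+p=\zeta L_-^{-1}p$ therefore satisfies $(\zeta-\omega^2)\langle L_-^{-1}p,p\rangle>0$, so $\zeta$ is real.

Eigenvectors with distinct $\zeta$ are orthogonal for the form $L_-^{-1}$, which has only one negative direction. Hence at most one eigenvalue lies below $\omega^2$. There is one in $(0,\omega^2)$, because the lowest eigenvalue of $L_+-\zeta L_-^{-1}$ changes sign there. So no $\zeta$ is negative. The phase $\theta=\pi$ follows by continuity.

If $\bar e<e_0$, the same localization gives $L_+>0$ at $\theta=0$. There $L_-$ has a negative eigenvalue, so the wave is unstable.

If $\bar e>e_*$, note that $b<b_c(k)$ for $k$ near 1. By Section 3.1, $L_-\ge0$ at $\theta=\pi$, with kernel spanned by $\phi$. The soliton provides a compactly supported negative direction of $L_+$, and a small correction makes it orthogonal to the cn profile. Lemma 1 gives instability.

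For $V=0$, Eq. (5) shows that $\bar e>e_0$, and Section 6.1 determines the sign of $\bar e-e_*$. ∎

## 4. The stability of the dn-type solutions

**Theorem 3.** The dn wave is stable if and only if $e\le e_0(b,k)$. If $e<e_0$, it is orbitally stable on every ring made of whole periods. For $V=0$, with $a=1+(1+3b)k'^2$, the wave is unstable if $a\ge0$. It is orbitally stable on every such ring if
$$k^2\le-2a(1+b). \tag{7}$$

*Proof.* Since $\phi>0$, the operator $L_-$ is nonnegative and has no kernel on the line. The first two statements follow from Lemma 1 and the energy criterion. Instability for $a\ge0$ follows from (5).

Under (7) we have $a<0$, and hence $b<0$, $d>0$ and $a_0=-Bk'^2<0$. By (4), $L_+\rho/\rho$ is a strictly decreasing function of $\rho$. Its minimum, at $\rho=1$, is $-2a-k^2/B\ge0$. Thus $\rho$ is a positive supersolution that is not a solution, and $L_+>0$. ∎

For $V=0$ we have $2g\psi^2=a-\phi''/\phi$. This equals $a+k^2/B$ at the density maxima and is less than $a$ at the minima. The stable wave therefore lies in a **sign-changing** NL whenever
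$$-a(1+b)<k^2\le-2a(1+b).$$
An example is $b=-0.8$, $k=0.3$, for which these inequalities read $0.0548<0.09\le0.1096$.

## 5. Solutions of the sn type

Since $\mathrm{sn}(x+K)=\mathrm{cn}\,x/\mathrm{dn}\,x$, an sn solution with parameter $b$ is a shifted cn solution with parameter
$$b_{\rm cn}=(b+k^2)/k'^2 .$$
This map is a bijection of $(-1,\infty)$, so the two families coincide.

For $V=0$, Theorem 1 shows that sn waves are unstable when $b>0$ or $-k^2<b<E/K-1$. Theorem 2 gives stable sn waves with $b=k'^2b_{\rm cn}-k^2$, for any fixed $b_{\rm cn}\in(b_*,0)$ and $k$ near 1.

## 6. Solitons

### 6.1 The stability of bright solitons

Here $\rho=B/(\cosh^2x+b)$, $a=1$, $c=2(1-m)$ and $d=3m$.

**Theorem 4.** The bright soliton is orbitally stable for $e<e_*(b)$ and unstable for $e>e_*(b)$. For $V=0$ there is a number $b_*\in(-1,-0.98)$ such that the soliton is orbitally stable for $b_*<b\le0$, and unstable for $b<b_*$ and for $b>0$.

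*Proof.* The first statement follows from Section 2.2, so let $e=c$. The case $b=0$ is the ordinary soliton [9]. For $b>0$ we have $d<0$, and (4) makes $\phi'\perp\phi$ a negative direction. For $b<0$, Eq. (4) shows that $L_+>0$ on odd functions. It remains to treat even $p\perp\phi$ for $b<0$.

*Step 1: the mass coordinate.* Put
$$b=-\sin^2\tfrac\ell2,\quad \gamma=-\cos\ell,\quad \sigma=2\arctan(\sqrt m\tanh x),\quad h=\cos\sigma+\gamma,$$
with $0<\ell<\pi$. Then $d\sigma=2\sqrt m\,\rho\,dx$ and $\rho=h/(1+\gamma)$. In the rest of this proof, primes denote $\sigma$-derivatives and integrals run over $(0,\ell)$.

For $p=\phi z/h$, the form $\langle L_+p,p\rangle$ is a positive multiple of
$$Q=\int\Big[z'^2+\Big(\frac{3\gamma}h-\frac52\Big)z^2\Big].$$
The constraint becomes $\int z/h=0$. On a dense set we may thus write $z=hJ'$, with $J\in C_c^\infty(-\ell,\ell)$ odd.

Set $Z=hJ'-h'J$. Then
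$$Q=\mathcal S+\tfrac32\mathcal N,\qquad \mathcal S=\int(Z'^2-Z^2),\qquad \mathcal N=\int z^2 .$$
Indeed, integrating by parts with $h''=\gamma-h$ reduces both $\mathcal S$ and $Q-\frac32\mathcal N$ to
$$\int[h^2J''^2+(2\gamma h-3h^2)J'^2].$$
This is a version of the factorization known for autonomous equations [10].

Let $\Lambda(b)=\inf\mathcal S/\mathcal N$. Then $c<e_*$ if $\Lambda>-3/2$, and $c>e_*$ if $\Lambda<-3/2$.

*Step 2: monotonicity.* Write $\sin(\sigma/2)=\sqrt{|b|}\sin\vartheta$, so that $\rho=\cos^2\vartheta$, and keep $J$ fixed as a function of $\vartheta$. After dividing $z$ and $Z$ by $1+\gamma$, the differentials
$$z\,d\sigma=\rho\,dJ,\qquad Z\,d\sigma=\rho\,dJ-J\,d\rho$$
do not depend on $b$.

Let a dot denote $d/d\ln|b|$ at fixed $\vartheta$. Then $\dot\sigma=X:=\tan(\sigma/2)$. The function $\nu=X'\ge\frac12$ satisfies $\nu'=X\nu$ and $\nu''+\nu=3\nu^2$. Since $\dot z=-\nu z$ and $\dot Z=-\nu Z$, we get
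$$\dot{\mathcal N}=-\int\nu z^2\le-\tfrac12\mathcal N,$$
$$\dot{\mathcal S}=\int[-3\nu Z'^2+(\nu''+\nu)Z^2]=-3\int\nu(Z'+XZ)^2\le0 .$$
Thus $\Lambda(b_1)<0$ implies $\Lambda(b_2)\le\sqrt{b_2/b_1}\,\Lambda(b_1)$ for $b_2<b_1$. So $\Lambda$ crosses the level $-3/2$ at most once.

*Step 3: instability near $b=-1$.* At $\gamma=1$, the function $z=\cos^3(\sigma/2)$ gives $Q=-\mathcal N/4$. Cut it off near $\sigma=\pi$, keeping $Q<0$.

A bump $\epsilon\chi((\pi-\sigma)/\epsilon)$, with $0\le\chi\in C_c^\infty(1,2)$ nonzero, contributes $O(\epsilon)$ to $Q$. Its contribution to $\int z/h$ has a nonzero limit. Subtracting a suitable multiple therefore gives an admissible $J$ with $Q<0$. The same $J$ works for $\gamma$ slightly below 1.

*Step 4: stability at $b=-0.98$.* Put $I_n=\int h^n$. Integration by parts gives $\int zh^2=\frac34\int Zh^2$, so
$$\mathcal N\ge\frac{9}{16I_4}\Big(\int Zh^2\Big)^2 .$$
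The operator $M=-\partial_\sigma^2-1$, with conditions $Z'(0)=Z(\ell)=0$, is invertible and has one negative eigenvalue. By the rank-one perturbation formula, $\Lambda>-3/2$ follows if
$$-\langle M^{-1}h^2,h^2\rangle>\tfrac{32}{27}I_4 . \tag{8}$$
With $S=\sin\ell$, direct substitution shows that
$$M^{-1}h^2=\tfrac13h^2-\Big(2\gamma+\frac{2S^2}{3\gamma}\Big)h-\gamma\sigma\sin\sigma-\ell S\cos\sigma .$$
The left side of (8) is therefore
$$-\tfrac13I_4+\Big(\frac{7\gamma}3+\frac{2S^2}{3\gamma}\Big)I_3+\ell S(I_3-\gamma I_2).$$
Here $I_0=\ell$, $I_1=S+\gamma\ell$ and $nI_n=(2n-1)\gamma I_{n-1}+(n-1)S^2I_{n-2}$.

At $b=-0.98$ we have $\gamma=0.96$, $S=0.28$ and $\ell\approx2.85780$. This gives $I_2\approx4.4658$, $I_3\approx7.3034$ and $I_4\approx12.5323$. The left side of (8) exceeds $14.98$, while the right side is below $14.86$. The inequality persists for nearby $b$, so $b_*<-0.98$. ∎

### 6.2 Dark solitons without the linear potential

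Put $\eta=1-\rho=(1+B\sinh^2x)^{-1}$. For any $e$,
$$L_-=-\partial_x^2-u,\qquad L_+=L_-+2\rho(w+3b\eta),$$
where $u=2\eta+3b\eta^2$ and $w=-e-3b$. For $V=0$ we have $w=2+3b$ and $L_+=-\partial_x^2+2w-3u$.

**Theorem 5.** For $V=0$, the dark soliton is unstable for every $b\ne0$.

The remaining case $b=0$ is the stable black soliton [11].

Since $\phi$ has a single zero, $L_-$ is nonnegative on odd functions, has a negative even eigenvalue, and has no $L^2$ kernel. Lemma 1 thus gives instability in two cases:

- $L_+>0$.
- $L_+$ has a negative odd direction. This includes $w<0$.

The next lemma addresses the intermediate situation. It holds for any $e$. We use Pontryagin's theorem as in [5,12], and the positivity argument is adapted from Collot, Germain and Pacherie [13].

**Lemma 2.** Suppose that $w>0$ and that $L_+$ has a negative eigenvalue but is nonnegative on odd functions. If the soliton is stable, then for some $\omega>0$ there is a nonzero even $L^2$ solution of
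$$L_+p=-\omega q,\qquad L_-q=-\omega p . \tag{9}$$
Any such solution can be normalized so that, on $x>0$, $p$ and $q$ are positive and $p/p_0$ decreases. Here $p_0>0$ is the solution of $L_+p_0=0$ that decays at $+\infty$.

*Proof.* Nonnegativity on odd functions implies that $p_0$ has no zero on $x>0$. It follows that $L_+$ is invertible on even functions, with one negative eigenvalue. The form $\langle L_+\cdot,\cdot\rangle$ thus makes the even part of $H^1$ a Pontryagin space.

In this space $L_-L_+$ is self-adjoint, since it is symmetric and large negative numbers lie in its resolvent set. Pontryagin's theorem states that a self-adjoint operator in a space with one negative square has an eigenvector of nonpositive square. The eigenvalue is nonzero, because $L_-$ and $L_+$ are both injective here. Stability forces it to be some $\omega^2>0$, which gives (9).

The exponents of (9) at infinity are $\pm\kappa$ and $\pm i\xi$, where $\kappa\xi=\omega$ and $\kappa^2-\xi^2=2w$. An $L^2$ solution is therefore asymptotic to a multiple of $(\kappa,\xi)e^{-\kappa x}$, which we take positive. Moreover,
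$$p_0^2(p/p_0)'=-\omega\int_x^\infty qp_0,\qquad \phi^2(q/\phi)'=-\omega\int_x^\infty p\phi .$$
Moving inward from infinity, both ratios increase as long as $p,q>0$. So neither function can vanish at any $x>0$. ∎

*Proof of Theorem 5.* For $b>0$, Eq. (4) with $d=3b$ gives $L_+>0$. For $b<-2/3$ we have $w<0$. It remains to treat $\beta=-b\in(0,2/3]$, where (4) shows that $L_+$ has a negative eigenvalue.

From $\eta'^2=4\eta^2(1-\eta)(1-\beta\eta)$ we obtain
$$(\eta^{n/2})''=[n^2-(1+\beta)n(n+1)\eta+\beta n(n+2)\eta^2]\,\eta^{n/2}. \tag{10}$$
The odd function $T=-(\eta^{n/2})'$ then satisfies
$$L_+T=(2w-n^2+c_1\eta-c_2\eta^2)\,T, \tag{11}$$
$$c_1=(1+\beta)(n+1)(n+2)-6,\qquad c_2=\beta[(n+2)(n+4)-9].$$

*Step 1: the range $0.6\le\beta\le2/3$.* Take $n^2=0.4$ and $\epsilon=\beta-0.6$. Then $2w-n^2=-6\epsilon$, $c_1\le0.876+4.3\epsilon$ and $c_2\ge1.916$.

Let $\langle\cdot\rangle_T$ denote the average with weight
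$$T^2dx\propto\eta^{n-1}\sqrt{(1-\eta)(1-\beta\eta)}\,d\eta .$$
The function $\sqrt{1-\beta\eta}\,(1-\eta)^{-1/3}$ is increasing. Comparison with the weight $\eta^n(1-\eta)^{5/6}$ therefore gives
$$\frac{\langle\eta^2\rangle_T}{\langle\eta\rangle_T}\ge\frac{n+1}{n+17/6}>0.47 .$$
Hence
$$\langle L_+T,T\rangle/\|T\|^2\le-6\epsilon+\langle\eta\rangle_T(4.3\epsilon-0.02)<0,$$
and the soliton is unstable.

From now on $0<\beta<0.6$, and we may assume that $L_+\ge0$ on odd functions. By Lemma 2, it suffices to exclude even $L^2$ solutions of (9). Suppose one exists.

*Step 2: a bound on the frequency.* Let $F,H>0$ be bounded smooth functions with
$$L_+F+H\ge0,\qquad L_-H+\zeta_0F\ge0 . \tag{12}$$
Pairing these with $p$ and $q$ gives
$$\zeta_0\int qF\ge\omega\int pH\ge\omega^2\int qF,$$
so $\omega^2\le\zeta_0$. We verify (12) for $\zeta_0=w+\frac14=\frac94-3\beta$.

For $\beta\le1/2$, take $F=\eta^{1/2}$ and $H=\zeta_0F$. By (10), the second expression in (12) equals $2\beta\zeta_0\eta F$. The first equals $F$ times
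$$\tfrac{21}4-9\beta-(4-2\beta)\eta+6\beta\eta^2 .$$
This is affine in $\beta$. It is positive at $\beta=0$ and equals $3(\eta-\frac12)^2$ at $\beta=1/2$.

For $1/2\le\beta\le0.6$, take $F=4+2\eta(1-\eta)$ and $H=4+\eta(1-\eta)$. Both expressions in (12) are affine in $\beta$, so it suffices to check the endpoints. At $\beta=1/2$ they are
$$(1-\eta)(8-21\eta+32\eta^2-15\eta^3),\qquad (1-\eta)(3-7.5\eta+20\eta^2-10.5\eta^3).$$
Replacing $\eta^3$ by $\eta^2$ in the cubics leaves quadratics with negative discriminant, so both are nonnegative. At $\beta=0.6$, with $\tau=\eta-\frac12$, they are
$$0.025-0.3\tau+\tau^2(9.8-14.8\tau+18\tau^2)\ge0.025-0.3\tau+6\tau^2>0,$$
$$0.1(1+\eta)+(1-\eta)^2(1.7-7.8\eta+12.6\eta^2)>0 .$$
Since $\omega^2=\xi^2(\xi^2+2w)$, we conclude that $\xi^2\le\frac12$.

*Step 3: the shape of $p$.* Take $n=\sqrt{2w}$ in (11), so that $c_2>0$. As $x$ increases from 0, $L_+T$ can change sign only from negative to positive.

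The Wronskian $T'p_0-Tp_0'$ has derivative $-p_0L_+T$. It is nonnegative at $0$ and vanishes at infinity, so it is nonnegative throughout. Thus $p_0/T$ is nonincreasing, and by Lemma 2 so is $p/T$.

*Step 4: the condition for no radiation.* By (9), the function $v=\kappa q-\xi p$ satisfies
$$v''+(u+\xi^2)v=2\xi up .$$
Let $y$ be the bounded solution of $y''+(u+\xi^2)y=0$ with $y(0)=1$ and $y'(0)=0$. Since $v$ is even and decays,
$$\int_0^\infty u\,p\,y\,dx=0 . \tag{13}$$
We will show that this integral is in fact positive.

*Step 5: a lower bound for $y$.* We claim that
$$y\ge Y:=1+\frac C2\ln\eta,\qquad C=\frac{w+1/2}{1-\beta}=3-\frac1{2(1-\beta)}\in\Big[\frac74,\frac52\Big].$$
Let $x_*$ be the positive zero of $Y$. There $\eta=\exp(-2/C)\in(0.3,0.45)$.

On $[0,x_*]$ we use $Y\le1-C\rho/2$ and $Y''=-C\eta(1+\beta-2\beta\eta)$ to get
$$Y''+(u+\xi^2)Y\le\rho\Big[(2-C)(3\beta-1)+(2C-3)\beta\rho-\frac C2\Big(u+\frac12\Big)\Big].$$
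The first two terms in the bracket form an affine function of $\rho$. It is at most $\frac12$ at $\rho=0$ and equals $\frac12$ at $\rho=1$. Also $u\ge0.2$ on this interval, so $\frac C2(u+\frac12)>0.6$. The bracket is thus negative, and Sturm comparison gives $y\ge Y$ on $[0,x_*]$.

Next, let $\Omega^2=\frac12+\max u$. Convexity in $\beta$ gives $\Omega^2\le2.5-2.4\beta$. Up to the first zero of $y$, the quantity $y'^2+\Omega^2y^2$ is nonincreasing. Beyond that zero $u$ decreases, so $y'^2+(u+\xi^2)y^2$ is nonincreasing. Hence $|y'|\le\Omega$ everywhere.

Concavity in $\beta$ gives $C\ge\frac52(1-\beta/2)$. For $x\ge x_*$ it follows that
$$Y'^2=C^2(1-\eta)(1-\beta\eta)\ge3.4(1-\beta/2)^3\ge2.5-2.4\beta .$$
The last inequality holds at $\beta=0.6$, and the difference of its two sides decreases on $[0,0.6]$. So $y'\ge Y'$ beyond $x_*$, which proves the claim.

*Step 6: the contradiction.* We have $u>0$, the ratio $p/T$ is nonincreasing, and $Y$ changes sign only at $x_*$. Therefore
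$$\int_0^\infty upy\,dx\ge\int_0^\infty upY\,dx\ge\frac{p(x_*)}{T(x_*)}\int_0^\infty uTY\,dx .$$
Put $s=n/2$. Then $3\beta=2(1-s^2)$, $s\in(0.3,1)$ and $C=3(1+4s^2)/(2+4s^2)$. The last integral is elementary:
$$s\int_0^1(2-3\beta\eta)\eta^s\Big(1+\frac C2\ln\eta\Big)d\eta=\frac{s\,\mathcal P(s)}{2(1+2s^2)(1+s)^2(2+s)^2},$$
$$\mathcal P(s)=(-1+6s-11s^2+14s^3)+25s^4+20s^5+20s^6+8s^7 .$$
The cubic in parentheses is increasing and is positive at $s=0.3$. Thus $\mathcal P>0$, contradicting (13). ∎

### 6.3 Dark solitons with the linear potential

**Theorem 6.** The dark soliton is unstable for Lebesgue-almost every $(b,e)$.

*Proof.* Let $\mathcal O$ be the open set of $(b,w)$ for which $w>0$ and $L_+$ has a negative eigenvalue but is positive definite on odd functions. The operator $L_+$ increases strictly with $w$. So, outside $\mathcal O$, the two cases listed before Lemma 2 apply except for at most three values of $w$ for each $b$.

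We have
$$L_+\phi'=2\rho(w-2-3b\eta)\phi',$$
and $L_+\le L_-+2w$ when $b\le0$. Hence $L_+$ has a negative eigenvalue for small $w$ and is positive for large $w$. Every section of $\mathcal O$ at fixed $b$ is thus a nonempty interval, and $\mathcal O$ is connected.

The exponent $-\kappa$ of (9) is simple and has the smallest real part, even at $\omega=0$. The corresponding solution $(p,q)$ is therefore analytic in $(\omega,b,w)$. By Lemma 2, stability requires $p'(0)=q'(0)=0$ for some $\omega>0$. At such a point, differentiating (9) in $\omega$ gives
$$p(0)\,\partial_\omega p'(0)+q(0)\,\partial_\omega q'(0)=-2\int_0^\infty pq\ne0 .$$
One of the two conditions can thus be solved locally for $\omega$. The other becomes an analytic equation $\Gamma(b,w)=0$.

Let $\mathcal U\subset\mathcal O$ be the open set on which some such germ $\Gamma$ vanishes identically. We show that $\mathcal U$ is also closed in $\mathcal O$. Along a sequence in $\mathcal U$ converging in $\mathcal O$, the frequencies are bounded, by (12) with constant $F$ and $H$. They cannot accumulate at zero, since $p_0$ would then be an even zero mode of $L_+$. At a limiting frequency the germ $\Gamma$ vanishes on an open set, and hence identically.

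The solitons with $V=0$ and small $b<0$ belong to $\mathcal O$. By the proof of Theorem 5, they do not belong to $\mathcal U$. So $\mathcal U$ is empty. The stable points of $\mathcal O$ therefore lie in countably many zero sets of nonzero analytic functions, which have measure zero. ∎

## 7. Conclusions

For a purely nonlinear pseudopotential, the stability of the bright and dark solitons of [1] is now determined, apart from the single bright soliton at $b=b_*$. Bright solitons are stable for $-1/2<b<0$, a range excluded in [1], and are unstable near $b=-1$. No non-integrable dark soliton is stable. A linear potential is not needed to stabilize any of the three periodic types.

The classification of waves with nodes remains incomplete. For $V=0$, we have not treated cn waves with $b<0$ at moderate period, or those with $b_c\le b<k^2/k'^2$. Theorem 2 gives no explicit bound on $k$, and it is our only result on waves with nodes in a linear potential. The exceptional null set in Theorem 6 is also undetermined.
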